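# A sharp criterion for the existence of Fisher–KPP transition fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-dimensional Fisher–KPP equation in an almost periodic medium, possibly with a perturbation vanishing at infinity, we give a necessary and sufficient condition for transition fronts to exist. We also determine their set of speeds exactly. This settles the critical cases left open by Nolen, Roquejoffre, Ryzhik and Zlatoš for localized inhomogeneities, and the endpoint case left open by Nadin–Rossi and by Liang–Xu–Zhou–Zhou for almost periodic media. As a consequence, there are smooth quasi-periodic media with no transition front at all.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(x,u),\qquad x\in\mathbb R. \tag{1}$$
The function $f$ is continuous on $\mathbb R\times[0,1]$ and Lipschitz in $u$, uniformly in $x$. We assume that $f(x,0)=f(x,1)=0$, that $\inf_x f(x,s)>0$ for $0<s<1$, and that
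$$a(x)s-C_0s^{1+\delta}\le f(x,s)\le a(x)s .$$
Here $C_0,\delta>0$, and $a$ is continuous with $0<a_-:=\inf a\le a_+:=\sup a<\infty$. The model case is $f=a(x)u(1-u)$.

A *transition front* [BH] is an entire solution $0<u<1$ with $u(t,-\infty)=1$ and $u(t,+\infty)=0$, such that for each $\varepsilon>0$ the diameter of $\{x:\varepsilon\le u(t,x)\le1-\varepsilon\}$ is bounded in $t$. Equivalently, for each $\varepsilon\in(0,\frac12)$ there is $R(\varepsilon)$ such that
$$u(t,x)<1-\varepsilon,\quad z\ge x+R(\varepsilon)\quad\Longrightarrow\quad u(t,z)\le\varepsilon. \tag{2}$$
Put $X(t)=\max\{x:u(t,x)=\frac12\}$. The front has *global mean speed* $w$ if $(X(t)-X(s))/(t-s)\to w$ as $t-s\to\infty$.

Let $\lambda\in[a_-,a_+]$ be the top of the $L^2$ spectrum of $\partial_x^2+a$. For $\gamma>\lambda$, let $\varphi_\gamma$ be the positive solution of
$$\varphi''+a\varphi=\gamma\varphi,\qquad \varphi(0)=1,\qquad \varphi\in L^2(0,\infty)$$
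(see [Z, §2]). We use two hypotheses, the second stronger than the first.

**(A)** For every $\gamma>\lambda$, the limit $L(\gamma)=\lim_{x\to-\infty}|x|^{-1}\log\varphi_\gamma(x)$ exists.

**(B)** For every $\gamma>\lambda$, $\ \ell^{-1}\log\big(\varphi_\gamma(x)/\varphi_\gamma(x+\ell)\big)\to L(\gamma)$ as $\ell\to\infty$, uniformly in $x$.

Define
$$c(\gamma)=\frac{\gamma}{L(\gamma)},\qquad w^*=\inf_{\gamma>\lambda}c(\gamma),\qquad \overline w=\lim_{\gamma\downarrow\lambda}c(\gamma)\in[w^*,\infty].$$

### Previous results

*Localized media*, where $a(x)\to1$ as $|x|\to\infty$. Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ] proved the following.

- There is no transition front if $a\ge1$ and $\lambda>2$.
- If $a-1$ has compact support and $1<\lambda<2$, there are fronts of every speed in $(2,\lambda/\sqrt{\lambda-1})$.
- Speeds above $\lambda/\sqrt{\lambda-1}$ do not occur under additional assumptions: $a\ge 1$ is even, $a-1$ has compact support, there is exactly one eigenvalue above $1$, and $f=a(x)f_0(u)$ with $f_0$ linear near $0$.

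They explicitly left both endpoint speeds open, and their results do not cover $\lambda=2$.

*Almost periodic media*, with $f=a(x)u(1-u)$. Nadin and Rossi [NR] constructed fronts of every speed in $[w^*,\overline w)$ and excluded speeds below $w^*$. Recently Liang, Xu, Zhou and Zhou [LXZZ] excluded global mean speeds above $\overline w$, and explicitly left the speed $\overline w$ open. These results do not decide whether an almost periodic medium always has a transition front.

*General media.* Zlatoš [Z] proved that fronts exist if $\lambda<2a_-$, for a class of reactions that includes $a(x)u(1-u)$ with $a$ Lipschitz. He asked whether they exist almost surely in stationary ergodic media without this condition. Černý, Drewitz and Schmitz [CDS] constructed mixing random media with $a_+>2a_-$ in which the solution with step initial data has unbounded width.

### New results

**Theorem 1.** *Assume (A). Every transition front satisfies*
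$$w^*\le\liminf_{t\to-\infty}\frac{X(t)}t<\overline w .$$
*In particular, there is no transition front if $w^*=\overline w$.*

The main point is the strict inequality. The front is not assumed to be monotone or to have a speed.

**Theorem 2.** *Assume (B). Transition fronts exist if and only if $w^*<\overline w$, and the set of their global mean speeds is exactly $[w^*,\overline w)$. Hypothesis (B) holds whenever $a$ is the sum of an almost periodic function and a function vanishing at $\pm\infty$.*

**Corollary 3.** *Suppose $a(x)\to1$ as $|x|\to\infty$. Transition fronts exist if and only if $\lambda<2$. In that case their global mean speeds form exactly the interval $[2,\lambda/\sqrt{\lambda-1})$, read as $[2,\infty)$ if $\lambda=1$.*

**Theorem 4.** *Let $\alpha$ be irrational and $\varepsilon>0$. There is $A\in C(\mathbb T^2)$ with $1\le A\le2+\varepsilon$ such that $a(x)=A(x,\alpha x)$ has bounded derivatives of all orders and $u_t=u_{xx}+a(x)u(1-u)$ has no transition front.*

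By [Z], the number $2$ in Theorem 4 cannot be lowered.

**Corollary 5.** *Let $a$ be the piecewise linear interpolation of i.i.d. values $a(j)$, $j\in\mathbb Z$, with essential infimum $m>0$ and essential supremum $M<\infty$. Almost surely, $u_t=u_{xx}+a(x)u(1-u)$ has a transition front if and only if $M<2m$.*

We do not treat variable diffusivity or lattice equations.

### Method

Kong and Shen [KS] showed that a localized defect does not change KPP spreading speeds. They repeat the defect with a very long period, so that its average effect is negligible. They also use an exponential barrier that has to be checked only where it lies below the saturation level.

We use both devices. A diluted defect leaves $L$ almost unchanged, but it can raise $\lambda$. Iterating this observation closes the interval $[w^*,\overline w)$ and gives Theorem 4. For Theorem 1 we compare a front with the exponential solution $e^{\gamma t}\varphi_\gamma$, cut off at saturation. The new ingredient is an occupation bound for random walks (Lemma 8). It shows that the nonlinearity changes this solution only by a bounded factor, *uniformly as $\gamma\downarrow\lambda$*. If Theorem 1 failed, bounded width would then force a spectral gap at $\lambda$, which is impossible.

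## 2. Preliminaries

### Standard parabolic facts

There are constants $C_H\ge1$ and $k_1,\eta>0$ such that every entire solution $0<u<1$ satisfies the following.

**(F1)** $u(t+r,z)\ge e^{-C_Hr}u(t,x)$ if $r\ge1$ and $|z-x|\le r$.

**(F2)** $u(t+r,x)\ge k_1\min\{1,e^{\eta r}u(t,x)\}$ if $r\ge1$.

**(F3)** For each $\varepsilon>0$ there is $\tau_\varepsilon$ such that $u(t,x)\ge\varepsilon$ implies $u(t',z)\ge1-\varepsilon$ for $t'\ge t+\tau_\varepsilon$ and $|z-x|\le1$.

Fact (F1) is the iterated Harnack inequality. For (F2), take $\eta=a_-/4$, and $s_0$ such that $f(x,s)\ge2\eta s$ on $[0,s_0]$. Apply Harnack's inequality, and then compare with the subsolution $\min\{ke^{\eta r}u(t,x),s_0\}\cos(\sqrt\eta(z-x))$ on its central interval of positivity, with $k$ small. Fact (F3) follows from Harnack's inequality and the hair-trigger effect [AW].

By (F3), $u(t,x)$ tends to $0$ as $t\to-\infty$ and to $1$ as $t\to+\infty$. Thus a time translate of $u$ can take any prescribed value in $(0,1)$ at a given point. For a front, (F3) also gives $\liminf_{t\to-\infty}X(t)/t>0$.

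We also use the classical Sturm property; see [An] and [N].

**(F4)** Say that a function has *sign pattern* $(+,-)$ if it is $\ge0$ to the left and $\le0$ to the right of some point of $[-\infty,\infty]$. If the difference of two $[0,1]$-valued solutions of (1) with piecewise continuous data has this pattern initially, then it has it at all later times.

### The linear equation

Let $b_\gamma=\varphi_\gamma'/\varphi_\gamma$. It is a global solution of $b'+b^2=\gamma-a\le\gamma$, so $|b_\gamma|\le\sqrt\gamma$. For a second potential $\tilde a$ and $\beta>\tilde\lambda$, integrating the derivative of the Wronskian gives
$$b_\gamma(x)-\tilde b_\beta(x)=\int_x^\infty\big[(a-\gamma)-(\tilde a-\beta)\big](y)\,\frac{\varphi_\gamma(y)\tilde\varphi_\beta(y)}{\varphi_\gamma(x)\tilde\varphi_\beta(x)}\,dy. \tag{3}$$
In particular, $\varphi_\gamma/\varphi_\beta$ is decreasing when $\gamma>\beta$.

**Lemma 6.** *With $C$ depending only on an upper bound for $\gamma$ and a positive lower bound for $\gamma-\lambda$ (and for $\gamma-\tilde\lambda$ in (5)),*
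$$\varphi_\gamma(y)\le Ce^{-(y-x)/C}\varphi_\gamma(x)\qquad(y\ge x), \tag{4}$$
$$|b_\gamma(x)-\tilde b_\gamma(x)|\le C\int_x^\infty e^{-(y-x)/C}|a-\tilde a|(y)\,dy. \tag{5}$$

*Proof.* Put $\beta=(\gamma+\lambda)/2$, $\Pi=\varphi_\beta\varphi_\gamma$ and $M(x)=\int_x^\infty\Pi$. By (3), $M\le K\Pi=-KM'$ with $K=4\sqrt\gamma/(\gamma-\lambda)$. Also $\Pi\le2\sqrt\gamma M$, because $|\Pi'|\le2\sqrt\gamma\,\Pi$. Hence, for $y\ge x$,
$$\big(\varphi_\gamma(y)/\varphi_\gamma(x)\big)^2\le\Pi(y)/\Pi(x)\le2\sqrt\gamma Ke^{-(y-x)/K}.$$
This is (4). Inserting (4) into (3) gives (5). ∎

We use the change of measure familiar from Freidlin–Gärtner theory [GF]. Under $P_x$, let $Y$ be Brownian motion with generator $\partial_x^2$, started at $x$. Define $P^\gamma_x$ by the density process
$$\exp\Big(\int_0^s(a(Y_r)-\gamma)\,dr\Big)\frac{\varphi_\gamma(Y_s)}{\varphi_\gamma(x)}.$$
Under $P_x^\gamma$, $Y$ is a diffusion with bounded drift $2b_\gamma$ and scale density $\varphi_\gamma^{-2}$. By (4), it tends to $-\infty$. For $y<x$ the hitting time $\sigma_y$ is therefore finite, and comparing $P^\gamma_x$ with $P^\theta_x$ gives
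$$E_x^\gamma e^{(\gamma-\theta)\sigma_y}=\frac{\varphi_\theta(x)\varphi_\gamma(y)}{\varphi_\theta(y)\varphi_\gamma(x)}\qquad(\theta>\lambda). \tag{6}$$
The passage times across successive unit intervals are independent. They have densities, and
$$P_x^\gamma(\sigma_{x-1}\in ds)\ge e^{-\sqrt\gamma-\gamma s}P_0(\sigma_{-1}\in ds). \tag{7}$$

**Lemma 7.** *Assume (A). Then $L$ is $C^1$ and strictly concave, with $0<L(\gamma)\le\sqrt\gamma$ and $L'>0$. Put $v(\gamma)=1/L'(\gamma)$. For $0<V<v(\gamma)$ and $x,h\in\mathbb R$,*
$$P_x^\gamma(Y_s\le h-Vs)\to1\qquad(s\to\infty). \tag{8}$$

*Proof.* Let $L_n(\gamma)=n^{-1}\log\varphi_\gamma(-n)$. By (6), $-nL_n''(\gamma)$ is the variance of $\sigma_{-n}$ under $P_0^\gamma$. The variance of a unit passage time is bounded above by (6) and bounded away from zero by (7), locally uniformly in $\gamma$. So $-L_n''$ lies locally between two positive constants, and the limit $L$ is $C^1$ and strictly concave. It is positive by (4), nondecreasing by (3), and at most $\sqrt\gamma$. Strict concavity then gives $L'>0$.

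Choose $\theta\in(\lambda,\gamma)$ with $\gamma-\theta>V(L(\gamma)-L(\theta))$. The process $e^{(\gamma-\theta)s}(\varphi_\theta/\varphi_\gamma)(Y_s)$ is a positive $P_x^\gamma$-martingale. Since $\varphi_\theta/\varphi_\gamma$ is increasing, (A) shows that it is exponentially large on $\{Y_s>h-Vs\}$. Markov's inequality gives (8). ∎

The function $L-\gamma L'$ is strictly increasing, and it has the same sign as $c'$ and as $v-c$. Also $c(\gamma)\ge\sqrt\gamma\to\infty$. So exactly one of two cases occurs.

- **Case I.** We have $c'>0$ and $v>c$ on $(\lambda,\infty)$. Then $w^*=\overline w$.
- **Case II.** There is $\gamma^*>\lambda$ such that $c'<0$ and $v<c$ on $(\lambda,\gamma^*)$, and $c'>0$ on $(\gamma^*,\infty)$. Then $v(\gamma^*)=c(\gamma^*)=w^*<\overline w$.

## 3. An occupation bound

The next lemma assumes nothing about the means or the tails of the increments. Its proof is a discrete analogue of the dissipation of Fisher information along the heat flow.

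**Lemma 8.** *Let $Z_0$ be deterministic and let $(Z_k)$ have independent increments. Suppose that each increment has a density that is at least $\varepsilon/2$ on some interval of length $2$, where $0<\varepsilon<1$. Then for every integer $d\ge1$,*
$$\sum_{k\ge1}P\big(Z_1,\dots,Z_k>0,\ Z_k\in(d-1,d]\big)\le144\,d^3/\varepsilon .$$

*Proof.* For $0\le g\in L^1(\mathbb R)$ write $g_+(z)=g(z+1)$, and use the same notation for other functions. Set
$$m=g+g_+,\qquad r=\frac{g_+-g}{m}\quad(r=0\text{ where }m=0),\qquad J(g)=\int mr^2 .$$
The function $(s,t)\mapsto(t-s)^2/(s+t)$ is convex on the positive quadrant, with partial derivatives bounded by $3$. Hence $J$ is convex, translation invariant and $6$-Lipschitz in $L^1$. Also $0\le J(g)\le2\|g\|_1$.

Let $B=\frac12(\delta_0+\delta_1)$ and $D(g)=J(g)-J(B*g)$. Since $m,m_+\ge g_+$,
$$D(g)=\frac12\int\Big[mr^2+m_+r_+^2-\frac{(mr+m_+r_+)^2}{m+m_+}\Big]=\frac12\int\frac{mm_+}{m+m_+}(r-r_+)^2\ge\frac14\int g_+(r-r_+)^2 .$$
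Put $Q=\int mr^4=\int g_+(r^4+r_+^4)$. By a change of variable and the Cauchy–Schwarz inequality,
$$Q=\int(g_+-g)r^3=\int g_+(r^3-r_+^3)\le\frac32\int g_+|r-r_+|(r^2+r_+^2)\le\frac32\sqrt{4D(g)}\sqrt{2Q}.$$
Thus $Q\le18D(g)$.

For $s,t\ge0$ we have $|t-s|\ge|t^{1/4}-s^{1/4}|(s+t)^{3/4}$. Hence $|g_+^{1/4}-g^{1/4}|^4\le mr^4$. If $g$ vanishes on $(-\infty,0]$, telescoping $g^{1/4}$ over $d$ unit steps and applying Hölder's inequality gives
$$\int_{d-1}^dg\le d^3Q\le18d^3D(g). \tag{9}$$

Now let $g_k$ be the density of $Z_k$ on the event $\{Z_1,\dots,Z_k>0\}$. The law $\mu$ of the next increment can be written as $\varepsilon B*\nu+(1-\varepsilon)\nu'$, where $\nu$ is uniform on a unit interval and $\nu'$ is a probability measure. Convexity and translation invariance give
$$J(\mu*g_k)\le\varepsilon J(B*g_k)+(1-\varepsilon)J(g_k)=J(g_k)-\varepsilon D(g_k).$$
Since $g_{k+1}=1_{(0,\infty)}\,(\mu*g_k)$, it follows that
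$$J(g_{k+1})\le J(g_k)-\varepsilon D(g_k)+6\big(\|g_k\|_1-\|g_{k+1}\|_1\big).$$
Summing gives $\varepsilon\sum_kD(g_k)\le8$, and (9) finishes the proof. ∎

## 4. Bounded width forces a spectral gap

Assume (A), and write $p_\gamma(t,x)=e^{\gamma t}\varphi_\gamma(x)$. Say that $\gamma>\lambda$ is *hidden* from a front $u$ if, for some $V\in(0,v(\gamma))$,
$$\sup_{z\le Vt}\frac{u(t,z)}{p_\gamma(t,z)}\to0\qquad(t\to-\infty). \tag{10}$$

**Proposition 9.** *For each transition front $u$ there is $d_0>0$ such that no $\gamma\in(\lambda,\lambda+d_0)$ is hidden from $u$.*

*Proof.* Let $\gamma\in(\lambda,\lambda+1]$ be hidden, and write $p=p_\gamma$ and $\varphi=\varphi_\gamma$. The constants $C,K_0,k_0,R,K_1$ below do not depend on $\gamma$. Define
$$\Phi(x)=\max_{z\ge x}\varphi(z),\qquad T(x)=-\gamma^{-1}\log\Phi(x),\qquad y(t)=\max\{x:p(t,x)\ge1\}.$$
Then $y$ is nondecreasing, $p(t,y(t))=1$, and $x>y(t)$ if and only if $t<T(x)$.

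**Step 1: a comparison solution.** For an integer $n$ and $\xi\ge y(-n)$, define $U$ on $[-n,\infty)\times\mathbb R$ as follows. Initially,
$$U(-n,x)=\begin{cases}1,&x\le y(-n),\\ p(-n,x),&y(-n)<x\le\xi,\\0,&x>\xi.\end{cases}$$
Between integer times, $U$ solves (1). At each integer time $j>-n$, it is reset to $1$ on $(-\infty,y(j)]$ and left unchanged elsewhere.

The function $p$ is a supersolution, and $p(t,y(j))\ge1$ for $t\ge j$. Comparison on the successive sets $[j,j+1)\times(y(j),\infty)$ gives
$$U(t,x)\le p(t,x)\qquad\text{for }x>y(\lfloor t\rfloor). \tag{11}$$
Since $f\ge0$, comparison with the heat equation gives $U(t,y(j))\ge\frac12$ for $j\le t<j+1$. At these points $p\le e^\gamma$.

**Step 2: a uniform lower bound.** We claim that there is $k_0\in(0,1)$ such that, for $t>-n$ and $x>y(\lfloor t\rfloor)$,
$$P_x^\gamma(Y_{t+n}\le\xi)\ge\tfrac34\quad\Longrightarrow\quad U(t,x)\ge k_0\,p(t,x). \tag{12}$$
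Let
$$\tau=\inf\{s\ge0:Y_s\le y(\lfloor t-s\rfloor)\},\qquad I=\int_0^\tau p(t-s,Y_s)^\delta\,ds .$$
The barrier is nonincreasing in $s$, so $Y_\tau=y(\lfloor t-\tau\rfloor)$ when $\tau<\infty$.

To estimate $I$, put $s_k=\sigma_{x-k}$ and $Z_k=T(x-k)-t+s_k+1$. If $s_k<\tau$, then $\lfloor t-s_i\rfloor<T(x-i)$ for all $i\le k$, so $Z_0,\dots,Z_k>0$. For $s_k\le s<s_{k+1}$ we have $Y_s>x-k-1$, and therefore
$$p(t-s,Y_s)\le e^{\sqrt\gamma}e^{\gamma(t-s)}\Phi(x-k)=e^{\sqrt\gamma+\gamma}e^{-\gamma Z_k}e^{-\gamma(s-s_k)}.$$
Since $a_-\le\gamma\le a_++1$, integration gives
$$I\le C\sum_{k\ge0}e^{-\delta a_-Z_k}1_{\{Z_0,\dots,Z_k>0\}}.$$
The increments of $Z$ are independent unit passage times plus constants. By (7), they satisfy the hypothesis of Lemma 8 with $\varepsilon$ depending only on $a_+$. Hence $E_x^\gamma I\le K_0$, uniformly in $t$, $x$ and $\gamma$.

Let $\kappa=a-f(\cdot,U)/U$. Before time $\tau$, (11) gives $0\le\kappa\le C_0p^\delta$ along the path $(t-s,Y_s)$, and this path does not meet the half-lines on which $U$ is reset. By the Feynman–Kac formula,
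$$\frac Up(t-s,Y_s)\exp\Big(-\int_0^s\kappa(t-r,Y_r)\,dr\Big),$$
stopped at $\tau\wedge(t+n)$, is a bounded $P^\gamma_x$-martingale.

On the event $\{Y_{t+n}\le\xi\}$, the value of $U/p$ at the stopping time is at least $\frac12e^{-\gamma}$. This follows from Step 1 if $\tau\le t+n$, and otherwise the value is $1$. By Markov's inequality, the event $\{Y_{t+n}\le\xi,\ I\le4K_0\}$ has probability at least $\frac12$. This proves (12) with $k_0=\frac14e^{-a_+-1-4C_0K_0}$.

**Step 3: comparison with the front.** Let $R=R(k_0/4)$ be as in (2). Fix $x$ and $z\ge x+R$. Choose $t$ with $e^{\gamma t}\Phi(x)=\frac12$, so that $x>y(t)$. Choose a translate $\tilde u=u(\cdot+h,\cdot)$ with $\tilde u(t,x)=\frac34$.

With $V$ as in (10), take $\xi=\max\{y(-n),V(h-n)\}$. For large $n$, two properties hold:

- By (10), $\tilde u(-n,\cdot)\le p(-n,\cdot)$ on $(y(-n),\xi]$. So $U-\tilde u$ initially has sign pattern $(+,-)$.
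- By (8), $P_z^\gamma(Y_{t+n}\le\xi)\ge\frac34$.

The sign pattern is preserved by the evolution, by (F4). It is also preserved by the resets, because $\tilde u<1$. By (11), $U(t,x)\le\frac12<\tilde u(t,x)$. Hence $U(t,z)\le\tilde u(t,z)$, and (12) and (2) give
$$k_0\frac{\varphi(z)}{2\Phi(x)}=k_0\,p(t,z)\le U(t,z)\le\tilde u(t,z)\le\frac{k_0}4 .$$
We conclude that $\Phi(x+R)\le\frac12\Phi(x)$ for every $x$.

**Step 4: the gap.** The maximum defining $\Phi(x)$ is therefore attained in $[x,x+R]$, so $\Phi(x)\le e^{R\sqrt\gamma}\varphi(x)$. Consequently
$$M(x):=\int_x^\infty\varphi^2\le K_1\varphi(x)^2,\qquad K_1=\tfrac43Re^{2R\sqrt{a_++1}}.$$
For $\zeta\in C_c^1(\mathbb R)$ we have $\int\varphi^2\zeta^2=2\int M\zeta\zeta'$. By Cauchy–Schwarz, $\int\varphi^2\zeta^2\le4K_1^2\int\varphi^2\zeta'^2$. Every $\psi\in C^1_c(\mathbb R)$ has the form $\varphi\zeta$, and so
$$\int\big(\psi'^2+(\gamma-a)\psi^2\big)=\int\varphi^2\zeta'^2\ge\frac1{4K_1^2}\int\psi^2 .$$
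Thus $\gamma-\lambda\ge1/(4K_1^2)$. Take $d_0=\min\{1,1/(4K_1^2)\}$. ∎

## 5. Proof of Theorem 1

We need one more estimate, which transports lower bounds at the velocity $v(\theta)$.

**Lemma 10.** *Assume (A) and Case II. Let $\theta\in(\lambda,\gamma^*]$, $v=v(\theta)$ and $g=\theta-vL(\theta)\ge0$. Given $K\ge1$ and $\varepsilon>0$, the following holds for all large real $n$. If $0\le s\le Kn$ and $[x,x+vs]\subset[-Kn,-n/K]$, then every entire solution $0<u<1$ satisfies*
$$u(t+s+\varepsilon n,\,x+vs)\ge k_1\min\{1,e^{gs}u(t,x)\}\qquad\text{for all }t.$$
*Under (B), the restriction on $x$ is unnecessary.*

*Proof.* Fix a small $\rho\in(0,1/K)$, and work in the tube $0\le r\le s$, $|z-vr|\le\rho n$. Put $q_\beta(r,z)=e^{\beta r}\varphi_\beta(x+z)/\varphi_\beta(x)$. For each fixed $\beta>\lambda$ we have $\log q_\beta=\beta r-L(\beta)z+o(n)$, uniformly in the tube and in the admissible $x$.

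Since $L'(\theta)=1/v$, we can fix $\alpha>0$ so small that, for large $n$,
$$\Big|\log\frac{q_{\theta\pm\alpha}}{q_\theta}\mp\alpha\Big(r-\frac zv\Big)\Big|\le\frac{\alpha\rho n}{4v},\qquad|\log q_\theta-gr|\le C_1\rho n,$$
where $C_1=L(\theta)+1$. The function
$$\psi=q_\theta-e^{-\alpha\rho n/(2v)}(q_{\theta+\alpha}+q_{\theta-\alpha})$$
solves $\psi_r=\psi_{zz}+a(x+z)\psi$. It is negative on the lateral sides of the tube, and at least $q_\theta/2$ on the axis $z=vr$.

Let $m=\min\{u(t,x),e^{-gs}\}$ and $\underline u=me^{-(C_H+C_1)\rho n-\rho r}\psi$. Then
$$\underline u\le me^{gr-C_H\rho n}\le e^{-\rho n}.$$
For large $n$ we thus have $C_0\underline u^\delta\le\rho$ wherever $\underline u>0$, so $\underline u$ is a subsolution there. By (F1), $\underline u(0,z)\le u(t+\rho n,x+z)$. Comparison in the tube gives
$$u(t+\rho n+s,x+vs)\ge\tfrac12me^{gs}e^{-(C_H+2C_1+K)\rho n}.$$
Choose $\rho$ so that $\eta(\varepsilon-\rho)>(C_H+2C_1+K)\rho$, and apply (F2) over the remaining time $(\varepsilon-\rho)n$. ∎

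Now let $u$ be a transition front, and put $w=\liminf_{t\to-\infty}X(t)/t>0$.

**Case I is impossible.** For any $\gamma>\lambda$, choose $V\in(c(\gamma),v(\gamma))$. By (A), $\inf_{z\le Vt}p_\gamma(t,z)\to\infty$ as $t\to-\infty$. So every $\gamma$ is hidden, contradicting Proposition 9. We are therefore in Case II.

**Proof that $w<\overline w$.** Suppose $w\ge\overline w$. We show that every $\gamma\in(\lambda,\gamma^*)$ is hidden, which again contradicts Proposition 9.

Fix $\beta\in(\lambda,\gamma)$. By strict concavity we can choose $V$ with
$$v(\beta)<\frac{\gamma-\beta}{L(\gamma)-L(\beta)}<V<v(\gamma).$$
Write $v=v(\beta)$ and $c=c(\beta)$. Then $v<V<c<\overline w$. We claim that for all sufficiently negative $t$,
$$u(t,z)\le e^{\beta t-L(\beta)z}\qquad\text{for all }z\le Vt. \tag{13}$$
This is trivial for $z\le ct$, where the right side is at least $1$. For $ct\le z\le Vt$, put
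$$n=-t,\qquad s=\frac{z-ct}{c-v},\qquad\nu=\frac{V-v}{c-v}.$$
Then $z+vs=c(t+s)$ and $-n\le t+s\le-\nu n$.

Fix $w_1\in(c,\overline w)$ and $0<\varepsilon<\nu(w_1-c)/w_1$. Since $X(r)\le w_1r$ for very negative $r$,
$$z+vs-X(t+s+\varepsilon n)\ge\big((w_1-c)\nu-w_1\varepsilon\big)n\to\infty .$$
Hence $u(t+s+\varepsilon n,z+vs)<k_1$ for large $n$, uniformly in $z$. Lemma 10 with $\theta=\beta$ now gives $u(t,z)\le e^{-gs}$. Since $gs=L(\beta)(c-v)s=L(\beta)z-\beta t$, this proves (13).

By (13) and (A), for $z\le Vt$,
$$\frac{u(t,z)}{p_\gamma(t,z)}\le\exp\Big((\gamma-\beta)|t|-\big(L(\gamma)-L(\beta)-o(1)\big)|z|\Big).$$
By the choice of $V$, this tends to $0$ uniformly. So $\gamma$ is hidden.

**Proof that $w\ge w^*$.** Suppose $w<w^*$. Take $n\to\infty$ along a sequence with $X(-n)/n\to-w$, and put $\mu=w/(2w^*)$. Apply Lemma 10 at the point $(-n,X(-n))$, with $\theta=\gamma^*$ and $s=\mu n$. Here $v=w^*$ and $g=0$. Bounded width gives
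$$X\big(-(1-\mu-\varepsilon)n\big)\ge X(-n)+w^*\mu n-O(1).$$
Hence $w\le(w-w^*\mu)/(1-\mu-\varepsilon)$. Letting $\varepsilon\to0$ gives $w\ge w^*$, a contradiction. ∎

## 6. Proofs of Theorem 2 and Corollary 3

By Theorem 1, it remains to construct fronts in Case II and to verify (B) for the stated media. The constructions adapt those of [NRRZ], [NR] and [N].

**Speeds in $(w^*,\overline w)$.** Such a speed equals $c(\gamma)$ for some $\gamma\in(\lambda,\gamma^*)$. Choose $\theta\in(\gamma,\gamma^*)$ with $r:=\theta/\gamma\le1+\delta$. Since $c(\theta)<c(\gamma)$, we have $L(\theta)>rL(\gamma)$. Define
$$\omega(x)=\varphi_\theta(x)\int_{-\infty}^x\varphi_\theta(y)^{-2}\int_y^\infty\varphi_\theta(z)\varphi_\gamma(z)^r\,dz\,dy .$$
By (4) and the bounds on logarithmic derivatives, the inner integral is comparable to $\varphi_\theta(y)\varphi_\gamma(y)^r$. By (B), $\varphi_\gamma^r/\varphi_\theta$ grows at a uniform exponential rate. Thus $\omega$ is comparable to $\varphi_\gamma^r$. With $p=p_\gamma$,
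$$C^{-1}p^r\le e^{\theta t}\omega\le Cp^r,\qquad(\partial_t-\partial_x^2-a)(e^{\theta t}\omega)=p^r .$$

Let $K=\max\{C,C_0\}$ and $\underline u=\max\{0,p-Ke^{\theta t}\omega\}$. Where $\underline u>0$ we have $p<1$, and so $Kp^r\ge C_0\underline u^{1+\delta}$. Hence $\underline u$ is a subsolution. Solving (1) from the data $\underline u(-n,\cdot)$ and letting $n\to\infty$ gives an entire solution $0<u_\gamma<1$ with $\underline u\le u_\gamma\le p$.

Let $y(t)$ be as in Section 4. By (4), $u_\gamma(t,x)\to0$ uniformly as $x-y(t)\to+\infty$. For a small fixed $\varepsilon_1>0$, we have $u_\gamma\ge\varepsilon_1/2$ wherever $p=\varepsilon_1$. As $x-y(t)\to-\infty$, (4) shows that the time $t'$ with $p(t',x)=\varepsilon_1$ satisfies $t-t'\to\infty$. Then $u_\gamma(t,x)\to1$ uniformly, by (F3).

So $u_\gamma$ is a transition front with $X-y$ bounded. Since $\log\varphi_\gamma(y(t))=-\gamma t$, (B) shows that its global mean speed is $c(\gamma)$.

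**The speed $w^*$.** Solve (1) with data $1_{(-\infty,-n]}$ at time $-t_n$, where $t_n$ is chosen so that the solution equals $\frac12$ at $(0,0)$. Then $t_n\to\infty$, and a subsequence converges to an entire solution $0<u_*<1$. By (F4), for every time translate $\tilde u$ of any $u_\gamma$,
$$u_*(t,x)<\tilde u(t,x)\quad\Longrightarrow\quad u_*(t,z)\le\tilde u(t,z)\ \text{ for all }z\ge x. \tag{14}$$
If $u_*(t,x)<1-\varepsilon$, apply (14) with $\tilde u(t,x)=1-\varepsilon$. This shows that $u_*$ inherits property (2), so it is a transition front. Let $X$ be its position.

Next apply (14) with $x=X(t)$ and $\tilde u(t,x)=\frac34$. This gives $u_*(t,z)\le C_\gamma\varphi_\gamma(z)/\varphi_\gamma(X(t))$ for $z\ge X(t)$. By (4), the same bound holds for all $z$ after increasing $C_\gamma$. By comparison,
$$u_*(t+s,z)\le C_\gamma e^{\gamma s}\varphi_\gamma(z)/\varphi_\gamma(X(t))\qquad(s\ge0).$$
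So (B) gives $X(t+s)-X(t)\le(c(\gamma)+o(1))s$, uniformly in $t$.

Conversely, Lemma 10 with $\theta=\gamma^*$ and $n=s$ gives $X(t+(1+\varepsilon)s)\ge X(t)+w^*s-O(1)$ for large $s$, uniformly in $t$. Letting $\gamma\uparrow\gamma^*$ and $\varepsilon\downarrow0$ shows that $u_*$ has global mean speed $w^*$.

**Verification of (B).** Let $a_0$ be almost periodic. Applying (5) to $a_0$ and its translates shows that $b_\gamma$ is almost periodic. It therefore has a uniform mean, which is (B).

Now suppose $a-a_0$ vanishes at $\pm\infty$. Translating test functions to infinity along almost periods gives $\lambda(a)\ge\lambda(a_0)$. For $\gamma>\lambda(a)$, (5) shows that the difference of the two functions $b_\gamma$ vanishes at $\pm\infty$. So $a$ satisfies (B), with the same $L$ as $a_0$. This completes the proof of Theorem 2. ∎

For Corollary 3, take $a_0=1$. Then $c(\gamma)=\gamma/\sqrt{\gamma-1}$ for $\gamma>\lambda$. This expression decreases on $(1,2]$, increases on $[2,\infty)$, and equals $2$ at $\gamma=2$. Theorem 2 gives the result. ∎

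## 7. Media without fronts

**Proof of Theorem 4.** For positive $A\in C(\mathbb T^2)$, write $\lambda_A$, $L_A$ and $c_A$ for the quantities associated with $A(x,\alpha x)$. Averaging (5) and using equidistribution gives
$$|L_A(\gamma)-L_{\tilde A}(\gamma)|\le C\|A-\tilde A\|_{L^1(\mathbb T^2)}. \tag{15}$$
The constant is uniform when $\gamma$ is bounded and $\gamma-\max\{\lambda_A,\lambda_{\tilde A}\}$ is bounded below by a positive number.

Let $\varepsilon_0=1$, and choose $\varepsilon_n>0$ with $2\sum_{n\ge1}\varepsilon_n\le\varepsilon$. We construct functions $A_n$ such that
$$c_{A_n}\text{ is strictly increasing on }[\lambda_{A_n}+\varepsilon_n,\infty). \tag{16}$$
The function $A_0=1$ satisfies (16).

Given $A_n$, put $h=\varepsilon_n+\varepsilon_{n+1}$. Choose a compact interval $I$ supporting a test function whose Rayleigh quotient exceeds $\lambda_{A_n}-\varepsilon_{n+1}$. Compact orbit segments in $\mathbb T^2$ have measure zero. So there are $H_k\in C(\mathbb T^2)$ with
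$$0\le H_k\le h,\qquad H_k(x,\alpha x)=h\ \text{ for }x\in I,\qquad\|H_k\|_{L^1}\to0 .$$
We can also arrange that $|\partial_x^j[H_k(x,\alpha x)]|\le C_jh$, with $C_j$ depending only on $j$. To do so, start with the interval $I+[-1,1]$ and average along the flow against a fixed mollifier supported in $[-1,1]$.

The test function shows that
$$\lambda_{A_n}+\varepsilon_n\le\lambda_{A_n+H_k}\le\lambda_{A_n}+h .$$
Pass to a subsequence along which $\lambda_{A_n+H_k}\to\Lambda$. Put $\gamma_1=\Lambda+\varepsilon_{n+1}/4$ and $\gamma_2=\Lambda+\varepsilon_{n+1}/2$. By (16), $c_{A_n}(\gamma_1)<c_{A_n}(\gamma_2)$. By (15), for large $k$ the function $A_{n+1}=A_n+H_k$ satisfies
$$\lambda_{A_{n+1}}<\gamma_1<\gamma_2<\lambda_{A_{n+1}}+\varepsilon_{n+1},\qquad c_{A_{n+1}}(\gamma_1)<c_{A_{n+1}}(\gamma_2).$$
By the dichotomy in Section 2, $c_{A_{n+1}}$ is strictly increasing on $[\gamma_2,\infty)$. This proves (16) for $n+1$.

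The functions $A_n$ converge uniformly to some $A$ with
$$1\le A\le1+\sum_{n\ge0}(\varepsilon_n+\varepsilon_{n+1})\le2+\varepsilon .$$
All derivatives along the flow converge uniformly as well. We have $\lambda_{A_n}\to\lambda_A$, and by (15), $c_{A_n}\to c_A$ pointwise on $(\lambda_A,\infty)$. By (16), $c_A$ is nondecreasing there. Hence $w^*=\overline w$, and Theorem 1 excludes all transition fronts. ∎

**Proof of Corollary 5.** If $M<2m$, then $\lambda\le M<2a_-$, and fronts exist by [Z, Theorem 1.1].

Let $M\ge2m$. Almost surely there are integers $x_k$ such that $a(\cdot+x_k)$ converges locally uniformly to a function $\tilde a$ equal to $m$ on $(-\infty,0]$ and to $M$ on $[1,\infty)$. Suppose $u$ is a transition front, and choose $t_k$ with $u(t_k,x_k)=\frac12$. Property (2) passes to limits. So a subsequence of $u(\cdot+t_k,\cdot+x_k)$ converges to a transition front for $\tilde a$.

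For $\tilde a$ we have $\lambda=M$, and (A) holds with $L(\gamma)=\sqrt{\gamma-m}$. Since $M\ge2m$, the function $\gamma/\sqrt{\gamma-m}$ is increasing on $(M,\infty)$. Thus $w^*=\overline w$, contradicting Theorem 1. ∎
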